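\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}

\title[The Heinzer--Roitman question]{Finitely generated flat well-centered overrings:\\ a solution of the Heinzer--Roitman question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heinzer and Roitman asked whether every finitely generated flat well-centered overring of an integral domain is a localization. We show that the answer is no. There is a two-dimensional Pr\"ufer domain $A$ with a well-centered overring $A[x,y]$ that is a principal ideal domain and is not a localization of $A$. There is also a counterexample over a two-dimensional integrally closed local domain with Noetherian spectrum. The dimension and the number of generators are the least possible. In the positive direction, we strictly extend the finite character theorem of Heinzer and Roitman. In particular, the answer is yes for every subalgebra of a finitely generated domain over a field.
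\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an integral domain with fraction field $K$. An \emph{overring} is a ring $B$ with $A\subseteq B\subseteq K$. It is \emph{well-centered} on $A$ if for every $b\in B$ there is a unit $u\in B^\times$ with $ub\in A$. It is \emph{almost well-centered} if for every $b\in B$ there are $u\in B^\times$ and $N\ge1$ with $ub^N\in A$. ``Finitely generated'' means finitely generated as an algebra. Local rings need not be Noetherian.

\subsection*{Previous results}
Every localization $S^{-1}A$ is flat and well-centered. Heinzer and Roitman \cite{HR} proved, conversely, that a finitely generated flat well-centered overring $B$ is a localization of $A$ in each of the following cases.
\begin{enumerate}
\item[(a)] $B=A[b]$ for a single element $b$ \cite[Corollary 4.3]{HR}.
\item[(b)] The integral closure of $A$ is an intersection of a family of valuation overrings of finite character \cite[Theorem 4.15]{HR}. This includes Noetherian and Krull domains.
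\item[(c)] $A$ is a Pr\"ufer domain with Noetherian spectrum \cite[Theorem 4.5]{HR}.
\item[(d)] $\dim A=1$ \cite[Theorem 4.22]{HR}.
\item[(e)] Every nonzero principal ideal of $A$ has finitely many associated primes, all of height one \cite[Theorem 4.19]{HR}.
\end{enumerate}
They showed that finite generation is needed, even over a Dedekind domain \cite[Theorem 3.16]{HR}. Their paper ends by asking whether a finitely generated flat well-centered overring is \emph{always} a localization. Mahdou and Mimouni restate this as \cite[Question 3]{MM}, and prove transfer results for pullbacks and trivial extensions. To our knowledge the question has remained open, and (a)--(e) are the best general results for domains.

\subsection*{New results}
Our first theorem answers the question.

\begin{thm}\label{main}
Let $k$ be a finite or countable field.
\begin{enumerate}
\item There are a two-dimensional Pr\"ufer domain $A\supseteq k$ and a flat well-centered overring $B=A[x,y]$ that is not a localization of $A$. Moreover, $B$ is a principal ideal domain, and $A$ is an intersection of countably many discrete valuation rings.
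\item There are a two-dimensional integrally closed local domain $R$, with residue field $k$ and Noetherian spectrum, and a flat well-centered overring $R[x,y]$ that is not a localization of $R$. Again $R[x,y]$ is a principal ideal domain.
\end{enumerate}
\end{thm}

Thus (a) fails for two generators, and (d) fails in dimension two. Neither hypothesis in (c) can be dropped. Finite character cannot be dropped from (b), even for a countable family of discrete valuation rings.

Nevertheless, (b) can be improved. By the \emph{rank} of an abelian group $G$ we mean $\dim_\Q (G\otimes\Q)$.

\begin{thm}\label{positive}
Let $B$ be a finitely generated almost well-centered overring of $A$, and let $A'$ be the integral closure of $A$ in $B$. Suppose that
\[
A'=C\cap V_1\cap\dots\cap V_n\qquad(n\ge0),
\]
where the $V_i$ are valuation overrings of $A$, the ring $C\subseteq B$ is integrally closed in $B$, and $B^\times/C^\times$ has finite rank. Then $B=A'[1/u]$ for some $u\in A'$. If $B$ is flat over $A$, then $B$ is a localization of $A$.
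\end{thm}

Taking $C=A'$ shows that $B^\times/A^\times$ has infinite rank in every counterexample to the question.

\begin{cor}\label{classes}
Suppose that the integral closure of $A$ equals $T\cap\bigcap_{V\in\mathcal V}V$, where $\mathcal V$ is a family of valuation overrings of finite character, and $T$ is an integrally closed overring such that $T[1/a]^\times/T^\times$ has finite rank for every nonzero $a\in T$. Then every finitely generated flat almost well-centered overring of $A$ is a localization of $A$.

In particular, this holds for every subalgebra $A$ of a finitely generated domain over a field.
\end{cor}

The case $T=K$ recovers (b). Example \ref{cone} shows that the class of domains in Corollary \ref{classes} is strictly larger.

\subsection*{Method and outside results}
The counterexample is a limit of varieties lying over $\PP^2$. We extend the degree of divisors on $\PP^2$ to a rational-valued degree on each of these varieties. We keep this degree positive on every component of the preimage of the line at infinity, which prevents $B$ from being a localization. Blow-ups let us adjust the degree of a given effective divisor to zero, and a $\mathbb G_m$-torsor then makes it principal. This gives well-centeredness.

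The general strategy of making infinitely many generic extensions while preserving an obstruction goes back to Claborn \cite{Cl} and Swan \cite{Sw}; see \cite[\S3]{Ch} for a recent instance. Besides textbook facts on divisors, blow-ups, valuations and convex sets, we use (d) above and the following three results.

\begin{itemize}
\item[\textbf{(J)}] \cite[Lemme 1.5]{J}. For a quasi-projective variety $X$ there is a Zariski locally trivial $\mathbb A^m$-bundle $X'\to X$ with $X'$ affine.
\item[\textbf{(R)}] \cite[Tag 0BIC]{St}. Let $O$ be an excellent two-dimensional regular local ring and $J$ a nonzero ideal. After finitely many blow-ups at closed points, starting from $\Spec O$, the ideal $J$ becomes invertible and defines a divisor whose support has strict normal crossings.
\item[\textbf{(L)}] \cite[Corollary 4.4]{HR}. If a finitely generated flat overring $B$ of $A$ is a localization of the integral closure of $A$ in $B$, then it is a localization of $A$.
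\end{itemize}

\section{Stages and moves}

In Sections 2--4, $k$ is a finite or countable field, and a \emph{variety} is an integral quasi-projective $k$-scheme. Points are scheme-theoretic points, and $K(X)$ denotes the function field of $X$.

Let $X$ be a regular variety, and let $D=E_1\cup\dots\cup E_r$ be a union of distinct prime divisors. A \emph{frame} of a line bundle $L$ along $D$ is a family of nowhere vanishing sections $s_i\in\Gamma(E_i,L|_{E_i})$ such that
\[
s_i(z)=s_j(z)\ \text{ in }L\otimes\kappa(z)\qquad\text{for all }z\in E_i\cap E_j.
\]

\begin{defn}
A \emph{stage} is a triple $(X,D,\lambda)$ with the following properties.
\begin{enumerate}
\item[(S1)] $X$ is a regular variety, and $D=E_1\cup\dots\cup E_r$ is a nonempty connected union of regular prime divisors.
\item[(S2)] The open set $U=X\setminus D$ has $\Pic U=0$.
\item[(S3)] $\lambda\colon\Pic X\to\Q$ is a homomorphism with $\lambda(E_i)>0$ for all $i$.
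\item[(S4)] $\lambda(L)=0$ whenever $L$ has a frame along $D$.
\end{enumerate}
\end{defn}

A divisor is \emph{vertical} if it is supported on $D$, and \emph{horizontal} if no $E_i$ occurs in it. If $H$ is effective and disjoint from $D$, the canonical section of $\OO(H)$ gives a frame. Hence
\begin{equation}\label{disjoint}
\lambda(H)=0\quad\text{for every effective divisor $H$ disjoint from $D$.}
\end{equation}

We use four \emph{moves} $\pi\colon X'\to X$. In each of them $D'=\pi^{-1}(D)$ as a set.

\begin{enumerate}
\item[(M1)] \emph{Deletion.} Let $Z\subset X$ be closed, with $\operatorname{codim}_XZ\ge2$ and $\operatorname{codim}_X(Z\cap D)\ge3$. Put $X'=X\setminus Z$.

\item[(M2)] \emph{Blow-up with weight $\varepsilon$.} Let $C\subset D$ be a regular closed subvariety of codimension two in $X$, such that each $E_i$ contains $C$ or is disjoint from it. Let $\varepsilon\in\Q$ satisfy $0<\varepsilon<\lambda(E_i)$ for all $E_i\supset C$. Let $X'$ be the blow-up along $C$, with exceptional divisor $E$.

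\item[(M3)] \emph{Affine bundle.} Let $X'\to X$ be as in (J).

\item[(M4)] \emph{Torsor.} Let $F$ be a vertical divisor with $\lambda(F)=0$. Put
\[
X'=\Spec_X\bigoplus_{n\in\Z}\OO(nF)\,\tau^n,
\]
where $\tau$ is an indeterminate and $\OO(nF)\subset K(X)$.
\end{enumerate}

In (M4), if $f$ is a local equation of $F$, the algebra is locally $\OO[(\tau/f)^{\pm1}]$. Thus $X'$ is a locally trivial $\mathbb G_m$-bundle over $X$, and
\begin{equation}\label{tau}
\dv(\tau)=\pi^*F.
\end{equation}

\begin{prop}\label{moves}
Each move applied to a stage produces a stage $(X',D',\lambda')$ with $\lambda'\circ\pi^*=\lambda$. In {\rm(M2)} we have $\lambda'(E)=\varepsilon$.
\end{prop}

\begin{proof}
In every case $X'$ is a regular variety.

(M1). We have $\Pic X'=\Pic X$, and we take $\lambda'=\lambda$. Conditions (S2) and (S3) are clear. For $i\ne j$, the set $E_i\cap E_j$ is empty or of pure codimension two in $X$. So $(E_i\cap E_j)\setminus Z$ is dense in it. In particular $D'$ is connected.

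Let $(s_i)$ be a frame of $L|_{X'}$. The variety $E_i$ is regular, and $Z\cap E_i$ has codimension at least two in it. Hence $s_i$ and its inverse extend over $E_i$. The regular function $s_i/s_j$ on $(E_i\cap E_j)_{\rm red}$ equals $1$ on a dense open set, hence everywhere. So $L$ has a frame along $D$, and $\lambda(L)=0$.

(M2). Condition (S2) holds because $U$ is unchanged. The divisor $E$ is a $\PP^1$-bundle over $C$, so it is regular. The strict transform $E_i'$ maps isomorphically to $E_i$, since $C\cap E_i$ is empty or a Cartier divisor on $E_i$. The map $D'\to D$ is proper and surjective with connected fibres, so $D'$ is connected.

We have $\Pic X'=\pi^*\Pic X\oplus\Z E$. Define
\[
\lambda'(\pi^*L\otimes\OO(nE))=\lambda(L)+n\varepsilon.
\]
If $C\subset E_i$, then $\pi^*E_i=E_i'+E$, so $\lambda'(E_i')=\lambda(E_i)-\varepsilon>0$. Otherwise $\lambda'(E_i')=\lambda(E_i)$. This proves (S3).

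Suppose that $\pi^*L\otimes\OO(nE)$ has a frame, consisting of sections $s_E$ and $s_i'$. This bundle has degree $-n$ on a fibre of $E\to C$, so $n=0$. Via $E_i'\cong E_i$, the $s_i'$ give nowhere vanishing sections $s_i$ of $L|_{E_i}$. They agree at points outside $C$. For $z\in C$, the restriction of $s_E$ to $\pi^{-1}(z)=\PP^1_{\kappa(z)}$ is a constant $c\in L\otimes\kappa(z)$. Every $E_i'$ with $z\in E_i$ meets this fibre, so $s_i(z)=c$ for all such $i$. Thus $(s_i)$ is a frame of $L$, and $\lambda'(\pi^*L)=\lambda(L)=0$.

(M3) and (M4). Here $\pi$ is locally trivial, with fibre $\mathbb A^m$ or $\mathbb G_m$. The $E_i'=\pi^{-1}(E_i)=\pi^*E_i$ are regular prime divisors, and $E_i'$ meets $E_j'$ exactly when $E_i$ meets $E_j$. This gives (S1).

The generic fibre of $\pi$ is factorial. So every divisor on $X'$ is linearly equivalent to one missing the generic fibre, and such a divisor is a pullback. Hence $\pi^*\colon\Pic X\to\Pic X'$ is onto. The same argument over $U$ gives (S2).

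If $\pi^*\Delta=\dv(g)$, then $g$ is a unit on the generic fibre. In (M3) this means $g\in K(X)^\times$, so $\pi^*$ is injective on $\Pic X$. In (M4) it means $g\in K(X)^\times\tau^{\Z}$, so by \eqref{tau} the kernel of $\pi^*$ is generated by the class of $F$. In both cases there is a unique $\lambda'$ with $\lambda'\circ\pi^*=\lambda$, and (S3) holds.

It remains to check (S4). Let $(s_i')$ be a frame of $\pi^*L$. A unit of a polynomial ring over a domain lies in that domain. So in (M3) each $s_i'$ is the pullback of a nowhere vanishing section $s_i$ on $E_i$. Since $\pi$ is onto, $(s_i)$ is a frame of $L$, and $\lambda(L)=0$.

A unit of a Laurent polynomial ring over a domain is a monomial. Since $E_i$ is integral, in (M4) we therefore have $s_i'=s_i\tau^{n_i}$, where $n_i\in\Z$ and $s_i$ is a nowhere vanishing section of $L(n_iF)|_{E_i}$. For $z\in E_i\cap E_j$, compare $s_i'$ and $s_j'$ at the generic point of $\pi^{-1}(z)$. This gives $n_i=n_j$ and $s_i(z)=s_j(z)$. As $D$ is connected, all the $n_i$ equal one integer $n$. Thus $L(nF)$ has a frame, and $\lambda(L)=-n\lambda(F)=0$.
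\end{proof}

A \emph{refinement} of a stage is a stage obtained from it by finitely many moves. We write $\lambda$ for all the degree maps, and regard $K(X)$ as a subfield of $K(X')$.

Under each move, a prime divisor $Y\subset X$ has a \emph{transform} $Y'\subset X'$. It is the strict transform in (M2) and the preimage in the other cases. The following facts are immediate from the definitions.
\begin{enumerate}
\item[(T1)] $\ord_{Y'}$ restricts to $\ord_Y$ on $K(X)$.
\item[(T2)] $K(Y')$ is a purely transcendental extension of $K(Y)$, possibly trivial.
\item[(T3)] If $Y$ is horizontal, then $Y'$ is horizontal and $\pi^*Y-Y'$ is vertical.
\end{enumerate}

Let $z\in D$ be a point of codimension two in $X$, with closure $C$. To \emph{blow up $z$} means the following. First delete the singular locus of $C$ and the sets $C\cap E_i$ with $z\notin E_i$; these have codimension at least three in $X$. Then apply (M2) to what remains of $C$. Any positive rational weight smaller than all $\lambda(E_i)$ with $z\in E_i$ is allowed.

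The \emph{initial stage} is
\[
X_0=\PP^2_k,\qquad D_0=\text{the line at infinity},\qquad \lambda=\deg,
\]
with $U_0=\Spec k[x,y]$. Condition (S4) holds because $\OO(n)$ is trivial on a line only for $n=0$. From now on, every stage is a refinement of this one. On any stage, let $G$ be the pullback of the divisor $D_0$. It is effective, and
\begin{equation}\label{G}
\operatorname{Supp}G=D,\qquad\lambda(G)=1,\qquad\OO(G)=\OO+\OO x+\OO y.
\end{equation}

\section{Two refinement lemmas}

Fix $f_1,\dots,f_m\in K(X)^\times$. Let $O$ be a regular local ring with fraction field $K(X)$. We call $O$ \emph{good} for $f_1,\dots,f_m$ if:
\begin{enumerate}
\item[(i)] up to associates, at most two prime elements of $O$ occur in the factorizations of $f_1,\dots,f_m$, and they form part of a regular system of parameters;
\item[(ii)] for each $i$, either $f_i\in O$ or $f_i^{-1}\in O$.
\end{enumerate}

\begin{lem}\label{good}
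Let $X$ be a stage and $f_1,\dots,f_m\in K(X)^\times$. There is a refinement, obtained by moves {\rm(M1)} and {\rm(M2)}, all of whose local rings are good for $f_1,\dots,f_m$.
\end{lem}

\begin{proof}
Call a point \emph{bad} if its local ring is not good. Let $Y_1,\dots,Y_l$ be the prime divisors occurring in the $\dv(f_i)$. The set of bad points is the union of:
\begin{itemize}
\item the singular loci of the $Y_j$;
\item the singular loci of their scheme-theoretic pairwise intersections;
\item their triple intersections;
\item for each $i$, the intersection of the zero and pole divisors of $f_i$.
\end{itemize}
It is therefore closed, of codimension at least two. In particular there are only finitely many bad points of codimension two.

For such a point $z$, let $\delta(z)\ge1$ be the least number of blow-ups at closed points, starting from $\Spec\OO_{X,z}$, after which all local rings are good. This number is finite. Indeed, write $f_i=a_i/b_i$ with $a_i,b_i\in\OO_{X,z}$, and apply (R) to $J=\prod_i a_ib_i\,(a_i,b_i)$. Normal crossings gives (i). Each factor $(a_i,b_i)$ becomes invertible, which gives (ii). Note that $\delta(z)$ depends only on the subring $\OO_{X,z}$ of $K(X)$.

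We use induction on $\delta(X)=\sum_z\delta(z)$. If $\delta(X)=0$, the bad set has codimension at least three, and we delete it. Otherwise choose a bad point $z$ of codimension two. If $z\notin D$, its closure may be deleted by (M1), and this lowers $\delta(X)$.

If $z\in D$, blow up $z$ with any allowed weight. The exceptional divisor may contain bad points of codimension two that do not lie over $z$. There are finitely many of these, and the closures of their images have codimension at least three in $X$. We add those closures to the deletion preceding the blow-up, so that no such points remain.

Now the bad points of codimension two off the exceptional divisor correspond to bad points of $X$ other than $z$, with the same local rings. Those on the exceptional divisor are closed points $z'$ of the blow-up of $\Spec\OO_{X,z}$ at its closed point. A shortest sequence for $z$ begins with this blow-up, and its later steps over $z'$ give a sequence for $z'$. Hence $\sum_{z'}\delta(z')\le\delta(z)-1$. So $\delta(X)$ has again decreased.
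\end{proof}

The next lemma produces well-centeredness.

\begin{lem}\label{center}
Let $X$ be a stage and $0\ne b\in\Gamma(U,\OO)$. There are a refinement $X'$ and a unit $u\in\Gamma(U',\OO)^\times$ such that $ub\in\Gamma(X',\OO)$. Moreover, $ub$ vanishes either at every point of $D'$ or at no point of $D'$.
\end{lem}

\begin{proof}
It suffices to find, on some refinement, an effective divisor $W$ such that:
\begin{itemize}
\item $W-\dv(b)$ is vertical;
\item $\lambda(W)=0$;
\item the support of $W$ contains $D$ or is disjoint from $D$.
\end{itemize}
Indeed, we can then apply (M4) to $F=W-\dv(b)$ and take $u=\tau$. By \eqref{tau}, $u$ is a unit on $U'$ and $\dv(ub)=\pi^*W\ge0$.

By Lemma \ref{good}, we may assume that all local rings of $X$ are good for $b,x,y$. By \eqref{G}, every component of $D$ occurs in $\dv(x)$ or $\dv(y)$. Let $H$ be the horizontal part of $\dv(b)$; it is effective. If $H$ is disjoint from $D$, take $W=H$ and use \eqref{disjoint}.

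Otherwise some component $Y$ of $H$ meets some component $E$ of $D$. Let $z$ be a generic point of $Y\cap E$. By goodness, we have:
\begin{quote}
$(*)$ $z$ has codimension two; local equations $p,q$ of $Y,E$ generate the maximal ideal of $\OO_{X,z}$; and $E$ is the only component of $D$ through $z$.
\end{quote}
Put $c=\lambda(E)/2$. Blow up $z$ with a weight $\varepsilon$ satisfying $c<\varepsilon<\lambda(E)$. Let $E'$ be the exceptional divisor and $H'$ the new horizontal part of $\dv(b)$. Then $\pi^*H=H'+eE'$ with $e\ge1$, so
\[
\lambda(H')<\lambda(H)-c.
\]
Let $z'$ be the point over $z$ with regular parameters $p/q,\,q$. It lies on $E'$ and on the strict transform $Y'$ of $Y$, but not on the strict transform of $E$. So $(z',Y',E')$ satisfies $(*)$. Also $\lambda(E')=\varepsilon>c$. We can therefore repeat the step \emph{with the same $c$}.

After finitely many steps we reach a stage with $\lambda(H)<-1$ and with a triple $(z,Y,E)$ satisfying $(*)$. By \eqref{G}, $\lambda(H+G)<0$. Choose an integer $N\ge1$ so large that
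\[
\varepsilon:=-\lambda(H+G)/N<\lambda(E).
\]
Blow up $z$ with weight $\varepsilon$, and let $E'$ be the exceptional divisor. Then $W=\pi^*(H+G)+NE'$ has the three required properties.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{The limit}
We construct successive refinements $X_0\leftarrow X_1\leftarrow\cdots$. Given $X_n$, enumerate the countable set $K(X_n)^\times$ as $\{g_{n,0},g_{n,1},\dots\}$, and put
\[
\mathcal F_n=\{g_{i,j}: i,j\le n\}.
\]
To obtain $X_{n+1}$, first apply Lemma \ref{center} in turn to each element of $\mathcal F_n$ that is regular on $U_n$. Then apply Lemma \ref{good} to $\mathcal F_n$. Finally apply (M3).

For $n\ge1$, the variety $X_n$ is affine. So is $U_n$, as the complement of an effective Cartier divisor. Put $A_n=\Gamma(X_n,\OO)$ and $B_n=\Gamma(U_n,\OO)$, and let
\[
A=\bigcup_{n\ge1}A_n,\qquad B=\bigcup_{n\ge1}B_n,\qquad K=\bigcup_{n\ge1}K(X_n).
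\]
Then $K$ is the fraction field of $A$, and $B$ is an overring of $A$. Every finite subset of $K^\times$ lies in $\mathcal F_n$ for all large $n$.

\subsection*{Proof of part (1)}

\emph{We have $B=A[x,y]$.} Since $X_n$ is affine, \eqref{G} gives
\[
B_n=\bigcup_{m\ge0}\Gamma(X_n,\OO(mG))=\bigcup_{m\ge0}(A_n+A_nx+A_ny)^m=A_n[x,y].
\]

\emph{The ring $B$ is well-centered on $A$.} Lemma \ref{center} has been applied to every nonzero $b\in B$.

\emph{The ring $B$ is not a localization of $A$.} Let $a\in A\cap B^\times$. Then $a\in A_n\cap B_n^\times$ for some $n$. On $X_n$ we have $\dv(a)=\sum m_iE_i$ with all $m_i\ge0$, and
\[
0=\lambda(\dv(a))=\sum m_i\lambda(E_i).
\]
By (S3), all $m_i$ vanish, so $a\in A^\times$. Hence the only localization of $A$ contained in $B$ is $A$ itself. But $x\notin A$, because by (T1) it has a pole along the transform of $D_0$ on every $X_n$.

\emph{The ring $A$ is a Pr\"ufer domain of dimension two.} Let $P$ be a prime of $A$ and let $f_1,f_2,f_3\in K^\times$. Our tower passes through a stage $X$ all of whose local rings are good for $f_1,f_2,f_3$. Choose a later $X_n$, and let $z\in X$ be the image of the point $P\cap A_n$ of $X_n$. Then $\OO_{X,z}\subseteq A_P$.

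By (ii), $f_1$ or $f_1^{-1}$ lies in $A_P$. As $f_1$ was arbitrary, $A_P$ is a valuation ring. By (i), the values of $f_1,f_2,f_3$ lie in a group generated by two elements. So the value group of $A_P$ has rational rank at most two, and $\dim A_P\le2$.

Thus $A$ is Pr\"ufer and $\dim A\le2$. Every overring of a Pr\"ufer domain is flat, so $B$ is flat. As $A\ne B$, the ring $A$ is not a field. Result (d) of the introduction excludes $\dim A=1$. Hence $\dim A=2$.

\emph{The ring $B$ is a principal ideal domain.} Each $B_n$ is factorial, by regularity and (S2). By (T3), prime elements of $B_n$ remain prime in $B_{n+1}$, hence in $B$. So $B$ is factorial. It is also Pr\"ufer, as an overring of $A$. A factorial Pr\"ufer domain is a principal ideal domain.

\emph{The ring $A$ is a countable intersection of discrete valuation rings.} By (T1), the successive transforms of a prime divisor on $X_n$ define a valuation $K^\times\to\Z$ that is nonnegative on $A$. There are countably many such divisors. An element of $K\setminus A$ lies in $K(X_n)\setminus A_n$ for some $n\ge1$, so it has a pole along one of them. This proves part (1).

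\subsection*{Proof of part (2)}
Let $\fa_n\subset A_n$ be the ideal of functions vanishing on $D_n$. Let $\fa=\bigcup\fa_n$, a nonzero proper ideal of $A$. Put $I=\Gamma(X_1,\OO(-G))\subset A_1$. By \eqref{G},
\begin{equation}\label{I}
\fa=\sqrt{IA},\qquad Ix+Iy\subseteq A,\qquad IB=B.
\end{equation}
Set
\[
S=1+\fa,\quad \tilde A=S^{-1}A,\quad \tilde B=S^{-1}B,\quad M=\fa\tilde A,\quad R=k+M.
\]
The ideal $M$ lies in the Jacobson radical of $\tilde A$. So for $c\in k^\times$ and $m\in M$, the element $c+m$ has an inverse in $c^{-1}+M$. Thus $R$ is local, with maximal ideal $M$ and residue field $k$. Its fraction field is $K$, since $M$ is a nonzero ideal of $\tilde A$. We show that the principal ideal domain $\tilde B$ is the required overring.

\emph{We have $\tilde B=R[x,y]$, and this ring is flat over $R$.} By \eqref{I},
\[
R[x,y]\supseteq\sum_{i,j\ge0}Mx^iy^j=M\tilde A[x,y]=M\tilde B=\tilde B.
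\]
The ideal $J=IM$ of $R$ has radical $M$. It satisfies $Jx+Jy\subseteq M$ and $J\tilde B=\tilde B$. Hence $R[1/t]=\tilde B[1/t]$ for every nonzero $t\in J$, and the corresponding principal open sets cover $\Spec\tilde B$. We obtain an isomorphism of schemes
\begin{equation}\label{punctured}
\Spec\tilde B\;\cong\;\Spec R\setminus\{M\}.
\end{equation}
In particular, $\tilde B$ is flat over $R$.

\emph{The ring $\tilde B$ is well-centered on $R$.} It suffices to consider $0\ne b\in B$. By Lemma \ref{center}, there are $u\in B^\times$ and $n$ such that $a=ub\in A_n$ vanishes everywhere or nowhere on $D_n$. In the first case $a\in M\subset R$. In the second case $aA_n+\fa_n=A_n$, so $a$ divides an element of $S$. Then $b$ is a unit of $\tilde B$, and so is an associate of $1$.

\emph{The ring $\tilde B$ is not a localization of $R$.} Suppose that some element of $M$ is a unit of $\tilde B$. Then for some $n$, a nonzero $a\in\fa_n$ divides some $s\in1+\fa_n$ in $B_n$. On $X_n$ write $\dv(a)=H+F$, with $H$ horizontal and $F$ vertical. Both are effective, and $F\ne0$. The function $s$ vanishes on $H$ and equals $1$ on $D_n$, so $H$ is disjoint from $D_n$. By \eqref{disjoint} and (S3),
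\[
0=\lambda(\dv(a))=\lambda(F)>0,
\]
a contradiction. Thus $R\cap\tilde B^\times=R^\times$. On the other hand $R\ne\tilde B$, since $M\tilde B=\tilde B$.

\emph{The space $\Spec R$ is Noetherian of dimension two.} By the preceding paragraph, the principal ideal domain $\tilde B$ is not a field. By \eqref{punctured}, $\Spec R$ is the union of a one-dimensional Noetherian open subspace and the unique closed point $M$. The assertion follows.

\emph{The ring $R$ is integrally closed.} Let $f\in K$ be integral over $R$. Then $f\in\tilde A$, and its class in $\tilde A/M=\varinjlim A_n/\fa_n$ is algebraic over $k$. Represent this class by an element $g\in A_n/\fa_n$ that is algebraic over $k$. The ring $A_n/\fa_n$ is reduced, and its spectrum $D_n$ is connected. Hence $k[g]$ is a field. It embeds over $k$ in the function field of the transform of $D_0$, which is purely transcendental over $k$ by (T2). So $g\in k$, and $f\in k+M=R$. This completes the proof of Theorem \ref{main}. \qed

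\section{The positive results}

We denote a valuation ring of $K$ and its valuation by corresponding upper and lower case letters.

\begin{proof}[Proof of Theorem \ref{positive}]
\emph{Step 1. If $W_1,\dots,W_m$ are valuation overrings of $A$ not containing $B$, there is $u\in B^\times$ with $w_j(u)>0$ for all $j$.}

This is the argument of \cite[Theorem 4.13]{HR}, which rests on a lemma of Gilmer and Heinzer. We first find $b\in B$ outside every $W_j$, by induction on $m$. Suppose $b$ lies outside $W_1,\dots,W_{m-1}$ but in $W_m$, and choose $c\in B\setminus W_m$. For all but finitely many $e\ge1$ we have $w_j(b)\ne e\,w_j(c)$ for every $j<m$. For such $e$, the element $b+c^e$ lies outside all the $W_j$.

Now let $b$ lie outside all the $W_j$, and choose $u\in B^\times$ and $N\ge1$ with $ub^N\in A$. Then $w_j(u)\ge-Nw_j(b)>0$.

\smallskip
Discard any $V_i$ that contains $B$. The overrings of $V_i$ form a chain, and $B$ is finitely generated. So there is a largest overring $W_i$ of $V_i$ not containing $B$. Let $Z$ be the set of valuation rings of $K$ that contain $C$ but not $B$.

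\smallskip
\emph{Step 2. There is $u\in B^\times$ with $w_i(u)>0$ for all $i$ and $v(u)>0$ for all $V\in Z$.}

By Step 1 we may assume $Z\ne\emptyset$. Identify $Z$ with a subset of $\{0,1\}^K$. It is closed, because the condition $B\not\subseteq V$ involves only the finitely many generators of $B$. Thus $Z$ is compact, and for each $f\in K$ the condition $f\in V$ defines an open and closed subset of $Z$.

Let $\Gamma=(B^\times/C^\times)\otimes\Q$, a finite-dimensional vector space. Every $V\in Z$ induces a linear map, again written $v$, from $\Gamma$ to the divisible hull of its value group. For finite $F\subseteq Z$, put
\[
\Sigma_F=\{u\in B^\times:\ w_i(u)>0\text{ for all }i,\ \ v(u)>0\text{ for all }V\in F\}.
\]
This set is closed under multiplication, and it is nonempty by Step 1. Choose $F_0$ so that the span $L$ of the image of $\Sigma_{F_0}$ in $\Gamma$ has the least possible dimension. Then $\Sigma_F$ spans $L$ for every finite $F\supseteq F_0$. In particular, $v$ is nonzero on $L$ for every $V\in Z$.

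Put $L_\R=L\otimes_\Q\R$, and fix a norm on the dual space $L_\R^*$. For finite $F\supseteq F_0$, let
\[
N_F=\{\varphi\in L_\R^*:\ \varphi\ge0\text{ on the image of }\Sigma_F\}.
\]
This is a closed convex cone. Since $\Sigma_F$ spans $L$, we have $N_F\cap(-N_F)=0$. So the directed union $N=\bigcup_FN_F$ is a convex cone with $N\cap(-N)=0$.

Say that $\varphi\in L_\R^*$ is \emph{attached} to $V\in Z$ if $\|\varphi\|=1$ and
\begin{equation}\label{attached}
v(\gamma)\ge0\ \Longrightarrow\ \varphi(\gamma)\ge0\qquad\text{for all }\gamma\in L.
\end{equation}
Applying this to $-\gamma$ shows that $\varphi(\gamma)>0$ implies $v(\gamma)>0$.

Every $V\in Z$ has an attached functional. Indeed, the nonzero finite-dimensional ordered $\Q$-vector space $v(L)$ has a largest proper convex subgroup. The quotient by this subgroup is archimedean, so it embeds in $\R$. Normalizing the resulting map $L\to\R$ gives $\varphi$.

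The pairs $(V,\varphi)$ satisfying \eqref{attached} form a closed subset of the product of $Z$ and the unit sphere. So the set $\Phi$ of all attached functionals is compact. A functional attached to $V$ lies in $N_{F_0\cup\{V\}}$. Therefore
\[
\Psi=\Phi\cup\{\varphi\in N_{F_0}:\|\varphi\|=1\}
\]
is a compact subset of $N\setminus\{0\}$. Its convex hull is compact and does not contain $0$. By strict separation, there is $\gamma\in L_\R$ with $\varphi(\gamma)>0$ for all $\varphi\in\Psi$. This is an open condition on $\gamma$, so we may take $\gamma\in L$. Then $v(\gamma)>0$ for every $V\in Z$.

The vector $\gamma$ belongs to the real convex cone generated by the image of $\Sigma_{F_0}$. Otherwise separation would give a nonzero $\varphi\in N_{F_0}$ with $\varphi(\gamma)\le0$. By Carath\'eodory's theorem, $\gamma$ is a positive combination of linearly independent elements of that image. The coefficients are rational, because $\gamma\in L$. So a positive integer multiple of $\gamma$ is the image of some $u\in\Sigma_{F_0}$. This $u$ has the required properties.

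\smallskip
\emph{Step 3. Conclusion.} The element $u$ lies in every valuation overring of $C$, since such a ring contains $B$ or belongs to $Z$. As $C$ is integrally closed in $B$, we get $u\in C$. Also, $u$ lies in the maximal ideal of $W_i$, which is contained in $V_i$. Thus $u\in A'$.

Let $b\in B$. No member of $Z$ contains $1/u$, so every valuation overring of $C[1/u]$ contains $B$. Hence $b$ is integral over $C[1/u]$. For large $e$, the element $u^eb\in B$ is then integral over $C$, so it lies in $C$. Moreover $V_i[1/u]\not\subseteq W_i$, so $V_i[1/u]\supseteq B$ by the choice of $W_i$. Thus $u^eb\in V_i$ for large $e$.

Consequently $u^eb\in A'$ for large $e$, and $B=A'[1/u]$. The last assertion of the theorem follows from (L).
\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
Let $B$ be a finitely generated flat almost well-centered overring of $A$. By finite character, only finitely many members $V_1,\dots,V_n$ of $\mathcal V$ fail to contain $B$. The ring $C=T\cap B$ is integrally closed in $B$, and $A'=C\cap V_1\cap\dots\cap V_n$. Choose $0\ne a\in A$ with $B\subseteq A[1/a]$. Since $B^\times\cap T^\times=C^\times$, the group $B^\times/C^\times$ embeds in $T[1/a]^\times/T^\times$. So Theorem \ref{positive} applies.

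Now let $k$ be any field, and let $A$ be a $k$-subalgebra of a finitely generated $k$-domain $\Lambda$. We may assume that $\Lambda$ is normal. Then it contains the integral closure $T$ of $A$. For $0\ne a\in T$, take divisors on a normal projective compactification of $\Spec\Lambda[1/a]$. This maps $T[1/a]^\times$ to the free abelian group on the finitely many boundary divisors. The kernel consists of elements algebraic over $k$, and these are units of $T$. So $T[1/a]^\times/T^\times$ is finitely generated, and we may take $\mathcal V=\emptyset$.
\end{proof}

\begin{exmp}\label{cone}
Let $\sigma=\{(r,s,t)\in\R^3:t\ge\sqrt{r^2+s^2}\}$, and let $A=k[\sigma\cap\Z^3]$ be the monoid algebra over a field $k$. It is an integrally closed subalgebra of the Laurent polynomial ring $k[\Z^3]$, so Corollary \ref{classes} applies. We claim that $A$ does not satisfy hypothesis (b).

Suppose that $A$ is an intersection of valuation overrings of finite character. Only finitely many of the valuations, say $v_1,\dots,v_n$, are nonzero on the group $\Z^3$ of monomials. So
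\[
\sigma\cap\Z^3=\{\gamma\in\Z^3:v_i(\gamma)\ge0\text{ for all }i\}.
\]
Choose nonzero real linear forms $\varphi_i$ attached to the $v_i$ as in \eqref{attached}. They are nonnegative on $\sigma\cap\Z^3$, hence on $\sigma$. Every rational point at which they are all positive lies in $\sigma$. Taking closures, we get $\sigma=\bigcap_i\{\varphi_i\ge0\}$. This is impossible, because $\sigma$ is not polyhedral.
\end{exmp}

\end{document}
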